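# d-wave Bose liquid at arbitrarily weak ring exchange in a ladder with strong rung repulsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work has indicated that density-density interactions lower the ring exchange $K$ needed to form a d-wave Bose liquid (DBL) on a two-leg ladder. We treat this problem analytically at strong rung repulsion, for every filling $n_f<1/2$, with the thermodynamic limit taken first. We prove that, as the remaining couplings become weak, the ground states converge to a Fermi sea times a ground state of an explicit XXZ chain. The phase diagram of that chain gives the DBL threshold in closed form. At quarter filling it is $K_c=V-V_d+6.73\,t^2/U_p$. On a line inside the DBL region we prove both signatures of the phase in the limiting state. The momentum distribution has cusps of exponent $1/4$ at $\pm\pi n_f$, and the two diagonal pair correlators oscillate with opposite signs and decay as $x^{-5/2}$. Under rung blockade this line is $V=V_d$, $K>0$, so no minimal ring exchange is required. We also show that a single state has the signatures of both the density wave and the density modulated s-wave paired phase.

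## I. Introduction

Mobile bosons at zero temperature usually condense or localize. The d-wave Bose liquid of Motrunich and Fisher [1] does neither. It is a compressible state whose momentum distribution is singular on surfaces at nonzero momentum. On ladders these surfaces reduce to points, and numerical work supported by gauge theory has found the phase in models with frustrating ring exchange [2,3]. In those models the ring exchange has to be comparable to the hopping or larger, which is an obstacle for experiments.

Proposed realizations with dipolar particles, synthetic dimensions or three-level ions [4] come with density-density interactions. Biswas, Rico and Grass [5] studied their effect with the density matrix renormalization group, at quarter filling on ladders of a few dozen rungs. They found that these interactions, and especially a rung blockade, move the onset of the DBL to smaller $K$. They also reported a density modulated s-wave paired (DMSP) phase and, under blockade, a density wave (DW). Their data leave open how far the onset can be lowered, which interaction lowers it, and what happens on an infinite ladder.

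We answer these questions at strong rung repulsion. The starting idea is the spin-charge factorization of Ogata and Shiba [6]. Penc, Hallberg, Mila and Shiba [7] give the effective exchange constants of the corresponding fermionic chains and analyze the XY case through finite-size matrix elements. The exponent $5/8$ in Eq. (12) should be credited to that analysis. The usual perturbative derivation of factorization holds at fixed system size, and rigorous energy bounds in terms of a spin chain exist for dilute continuum gases [8]. We add a proof of factorization for the infinite system at fixed density, the resulting phase boundaries of the ladder, and a proof of the DBL correlations.

Section II defines the model. Section III proves the factorization and computes correlations in the DBL and DMSP phases. Section IV derives the threshold, Sec. V treats the rung blockade, and Sec. VI summarizes the results and their limits.

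## II. Model

Hard-core bosons $b_{x,a}$ live on rungs $x\in\mathbb Z$ and legs $a=1,2$. With $\bar a$ denoting the other leg, the Hamiltonian of Ref. [5] is $H=H_t+U_pN_d+H_1$, where

$$
\begin{aligned}
H_t&=-t\sum_{x,a}(b^\dagger_{x+1,a}b_{x,a}+{\rm h.c.}),\qquad N_d=\sum_x n_{x,1}n_{x,2},\\
H_1&=K\sum_x(b^\dagger_{x,2}b_{x,1}b^\dagger_{x+1,1}b_{x+1,2}+{\rm h.c.})+\sum_{x,a}n_{x,a}(Vn_{x+1,a}+V_d\,n_{x+1,\bar a}).
\end{aligned}\tag{1}
$$

We take $t>0$ and keep $V$ and $V_d$ independent. Each leg has filling $n_f$, and the density per rung is $\rho=2n_f\in(0,1)$.

A *ground state* is a state of the infinite ladder that minimizes the energy per rung at these fillings, among states invariant under translations and under phase rotations of each leg. Thermodynamic limits of spatially averaged finite-ladder ground states are of this kind.

We let $K$, $V$, $V_d$ and $t^2/U_p$ be fixed multiples of a small parameter $\varepsilon$. The multiple may be zero, and $U_p=\infty$ is the rung blockade. A *limit state* is an accumulation point of ground states as $\varepsilon\to0$, in the sense of local expectation values.

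On an interval without doubly occupied rungs, a configuration consists of a set of occupied rungs and a *word*, which lists the leg indices of the particles from left to right. We identify the set with the ordered basis state of spinless fermions $c_x$ and write $n_x=c_x^\dagger c_x$. A *charge operator* is a local number-conserving operator of these fermions, acting with the word held fixed. In this subspace

$$H_t=-t\sum_x(c^\dagger_{x+1}c_x+{\rm h.c.}).$$

The letters of the word form a spin-1/2 chain, with $S^z=\pm\frac12$ for legs 1 and 2.

Let $\langle\cdot\rangle_F$ be the Fermi sea $|k|<\pi\rho$. It has energy $e_0=-(2t/\pi)\sin\pi\rho$ per rung and correlations $s_r=\langle c_r^\dagger c_0\rangle_F=\sin(\pi\rho r)/\pi r$. Each shift-invariant spin state $\omega_s$ defines a *product state* of the ladder by

$$\omega(aO)=\langle a\rangle_F\,\omega_s(O).\tag{2}$$

Here $a$ is a charge operator on an interval, and $O$ acts on finitely many letters counted from the left end of that interval. Such products span the local number-conserving observables.

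## III. Phases

### A. Observables

We use the diagnostics of Refs. [2,5]:

$$
\begin{aligned}
G(x)&=\langle b^\dagger_{x,1}b_{0,1}\rangle,& n(q)&=\sum_xG(x)e^{-iqx},\\
P^\parallel(x)&=\langle b^\dagger_{x,1}b^\dagger_{x+1,2}b_{1,2}b_{0,1}\rangle,& P^\perp(x)&=\langle b^\dagger_{x,2}b^\dagger_{x+1,1}b_{1,2}b_{0,1}\rangle .
\end{aligned}
$$

The DBL has singular peaks of $n(q)$ at $\pm\pi n_f$, and its two pair correlators oscillate with period $1/n_f$ and opposite signs. In the DMSP phase the pair correlators have equal signs, and the imbalance $\delta n_x=n_{x,1}-n_{x,2}$ is modulated.

### B. Separation of rung and leg degrees of freedom

Define

$$K_0=\frac{2t^2}{U_p}\,\frac{\rho^2-\rho s_2}{\rho^2-s_1^2}.\tag{3}$$

**Theorem 1.** *Every limit state is a product state (2). Its spin part minimizes, among shift-invariant states, the expectation of*

$$h=(K-K_0)(S^x_1S^x_2+S^y_1S^y_2)+(V-V_d+K_0)S^z_1S^z_2 .\tag{4}$$

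Degenerate perturbation theory does not prove this, because the charge gap vanishes on the infinite ladder. The following lemma takes its place.

**Lemma.** *Let $\omega$ be a translation- and phase-invariant state with density $\rho$, no doubly occupied rungs, and hopping energy $e_0$ per rung. Then $\omega$ is a product state.*

*Proof.* The momentum occupation of the $c$ fermions lies between 0 and 1. The energy $e_0$ therefore forces their one-body density matrix to be the Fermi projection $\mathcal P$. A state whose one-body density matrix is a projection is the corresponding Slater state, so $\omega=\langle\cdot\rangle_F$ on charge operators.

Represent $\omega$ by a cyclic vector $\Omega$. Label the particles so that number 1 is the first on a rung $x\ge1$. Let $O^{(j)}$ be the spin operator $O$ acting from letter $j$ onward. It is a well-defined strong limit of local operators, because almost surely there are infinitely many particles on both sides. Let $a$ be a charge operator on $[1,\ell]$.

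We first construct an operator that moves one particle across $[1,\ell]$ and barely changes $\Omega$. Let $1_-$ and $1_+$ be the one-body projections onto $x\le0$ and $x\ge1$. The Toeplitz operator $1_-\mathcal P1_-$ has spectrum $[0,1]$ [9]. Hence there is a sequence of unit vectors $l$ supported on $x\le0$, tending weakly to zero, with $1_-\mathcal Pl-l/2\to0$.

Put $r=2\cdot1_+\mathcal Pl$. Since $\|\mathcal Pl\|^2=\langle l,\mathcal Pl\rangle\to1/2$, we have $\|r\|\to1$ and $\mathcal Pl-(l+r)/2\to0$. Thus $p=(l+r)/\sqrt2$ is asymptotically a filled orbital, and $q=(l-r)/\sqrt2$ is asymptotically an empty one.

Both $l$ and $r$ tend weakly to zero. After truncation we can therefore choose any number $M$ of such pairs, to any accuracy, with disjoint finite supports outside $[1,\ell]$. Define the charge operator

$$J=\frac2M\sum_{i=1}^Mc^\dagger(r_i)c(l_i)=\frac1M\sum_{i=1}^M\big[n_{p_i}-n_{q_i}+c^\dagger(p_i)c(q_i)-c^\dagger(q_i)c(p_i)\big].$$

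Up to arbitrarily small errors, $J\Omega-\Omega$ and $J^\dagger\Omega-\Omega$ are averages of $M$ orthonormal particle-hole states. Their norms are then $M^{-1/2}$.

The operator $J$ commutes with $a$. It keeps the word and raises every label by one, so $O^{(j+1)}J=JO^{(j)}$. Hence $\omega(aO^{(j+1)}J)=\omega(JaO^{(j)})$, and $M\to\infty$ gives

$$\omega(aO^{(j+1)})=\omega(aO^{(j)}).\tag{5}$$

By (5) we may replace $O^{(1)}$ by $\bar O=R^{-1}\sum_{j=1}^RO^{(j)}$. A translation by $y$ rungs changes labels by at most $y$, so it changes $\bar O$ by at most $2y\|O\|/R$. Let $\bar a$ be the average of $a$ over $Y$ consecutive translations. Translation invariance gives

$$\omega(aO^{(1)})=\omega(\bar a\bar O)+\mathcal O(Y/R).$$

The Fermi sea is clustering, so $\bar a\Omega\to\langle a\rangle_F\Omega$ as $Y\to\infty$. Taking $R\to\infty$ and then $Y\to\infty$ yields (2) with $\omega_s(O)=\omega(O^{(1)})$. This state is shift invariant by (5). ∎

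*Proof of Theorem 1.* All energies below are per rung. Suppose first that $U_p<\infty$. Write $H_t=T_{-1}+T_0+T_1$, where $T_j$ changes $N_d$ by $j$. The standard generator $\Theta=(T_1-T_{-1})/U_p$ [10] gives

$$
\begin{aligned}
e^\Theta He^{-\Theta}&=U_pN_d+T_0+H_2+\mathcal O(\varepsilon^2),\\
H_2&=H_1+[\Theta,T_0]+[T_1,T_{-1}]/U_p .
\end{aligned}
$$

Since $\Theta$ is a sum of local terms, Taylor's formula bounds the remainder uniformly in the length. The transformation preserves the symmetries and fillings, and it changes local expectations by $\mathcal O(\varepsilon)$. We may therefore work with the transformed ground state $\omega_\varepsilon$. Let $d$ be its density of doubly occupied rungs.

Compare $T_0$ with the hopping that moves the entire content of any occupied rung to an empty neighbor. The latter is free-fermion hopping at density $\rho-d$. The difference consists of local terms that need a doubly occupied rung both before and after they act, so its expectation is $\mathcal O(d)$. Hence

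$$\omega_\varepsilon(T_0)\ge e_0-{\rm const}\cdot td.$$

For every admissible product state $\sigma$, the variational principle gives

$$U_pd+\omega_\varepsilon(T_0)-e_0+\omega_\varepsilon(H_2)\le\sigma(H_2)+\mathcal O(\varepsilon^2).\tag{6}$$

Because $H_2=\mathcal O(\varepsilon)$, it follows that $d\to0$ and $\omega_\varepsilon(T_0)\to e_0$. By the lemma, every limit state $\omega$ is a product state.

For small $\varepsilon$ the first three terms of (6) have a nonnegative sum, and $H_2/\varepsilon$ does not depend on $\varepsilon$. Thus $\omega(H_2)\le\sigma(H_2)$. For $U_p=\infty$ the same argument applies with $\Theta=0$ and $d=0$.

It remains to evaluate $H_2$ without double occupancy. There $[\Theta,T_0]$ has zero expectation, and

$$H_1=\sum_xn_xn_{x+1}\Big[2K(S^xS^x+S^yS^y)+2(V-V_d)S^zS^z+\tfrac12(V+V_d)\Big],\tag{7}$$

where the spin operators act on the two letters involved. Only the symmetric combination of the words 12 and 21 can form a doubly occupied rung, with amplitude $-\sqrt2\,t$. Its projector is $\Pi=S^xS^x+S^yS^y-S^zS^z+\frac14$. The last term of $H_2$ therefore becomes

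$$-\frac{2t^2}{U_p}\sum_x\big[2n_xn_{x+1}-(c^\dagger_{x+1}n_xc_{x-1}+{\rm h.c.})\big]\,\Pi .$$

Wick's theorem gives $\langle n_0n_1\rangle_F=\rho^2-s_1^2$ and $\langle c_1^\dagger n_0c_{-1}\rangle_F=\rho s_2-s_1^2$. In a product state, then,

$$\omega(H_2)={\rm const}+2(\rho^2-s_1^2)\,\omega_s(h).$$

Any shift-invariant spin state can be averaged over leg exchange and rotations about $z$ without changing this energy. The constraints on $\sigma$ therefore do not affect the minimum. ∎

### C. d-wave correlated Bose liquid phase (DBL)

**Theorem 2.** *Let $V_d-V=K_0<K$. The limit state is unique, and there are constants $A_G,A_P>0$, depending only on $n_f$, such that as $x\to\infty$*

$$
\begin{aligned}
G(x)&=A_G\cos(\pi n_fx)\,x^{-5/4}+o(x^{-5/4}),\\
P^\parallel(x)&=-A_P\cos(2\pi n_fx)\,x^{-5/2}+o(x^{-5/2}),\\
P^\perp(x)&=+A_P\cos(2\pi n_fx)\,x^{-5/2}+o(x^{-5/2}).
\end{aligned}\tag{8}
$$

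*The function $n(q)$ is continuous. For some $A>0$ it satisfies*

$$n(\pm\pi n_f+\delta)=n(\pi n_f)-A|\delta|^{1/4}+o(|\delta|^{1/4}).$$

*At every other momentum, including $q=0$, its increments are $o(|\delta|^{1/4})$.*

We write $z=e^{ik}$, $[g]=\int_{-\pi}^{\pi} g\,dk/2\pi$, and $D_m(g)=\det([z^{j-l}g])_{j,l=1}^m$. The proof uses three published results on Toeplitz matrices.

**(T1)** [11, Theorems 1.1 and 1.13]. Let $g=e^{v_0}(-z/z_1)^{\beta_1}(-z/z_2)^{\beta_2}$, with distinct $z_j$ on the unit circle and real noninteger $\beta_j$. If $|\beta_1-\beta_2|<1$, then

$$D_x(g)=e^{xv_0}x^{-\beta_1^2-\beta_2^2}\Big(|z_1-z_2|^{2\beta_1\beta_2}\prod_j\mathsf G(1+\beta_j)\mathsf G(1-\beta_j)+o(1)\Big),$$

where $\mathsf G$ is the Barnes function. If $|\beta_1-\beta_2|=1$, then $g$ has a second representation with the $\beta_j$ exchanged, and the two contributions add.

**(T2)** [12, scalar case of Theorem 2.3]. Let $g=e^{v}\prod_j(-z/z_j)^{\beta_j}$ with $|\beta_j|<1/2$, where $v$ is continuous, piecewise smooth and has zero mean. Then $m^{\sum\beta_j^2}D_m(g)$ has a nonzero limit.

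**(T3)** [13]. If $\log g$ has an absolutely convergent Fourier series, the inverses of the large finite Toeplitz matrices of $g$ are uniformly bounded on $\ell^1$.

*Proof of Theorem 2.*

**Step 1: reduction to two factors.** Here (4) is the antiferromagnetic XX chain. Regard letter 2 as a Jordan–Wigner fermion. As in the lemma, energy minimization fixes the state: the fermions fill $|k|>\pi/2$. The limit state is therefore unique.

Let $\Pi_m$ project onto $m$ particles strictly between the creation and annihilation operators. Equation (2) gives

$$G(x)=\sum_mg_x(m)w(m),\qquad P^{\parallel,\perp}(x)=\sum_mp_x(m)w^{\parallel,\perp}(m),\tag{9}$$

with charge factors

$$g_x(m)=(-1)^m\langle c_x^\dagger\Pi_mc_0\rangle_F,\qquad p_x(m)=\langle c_x^\dagger c_{x+1}^\dagger\Pi_mc_1c_0\rangle_F .$$

The spin factor $w(m)$ is the expectation of the operator that moves a letter 1 past the next $m$ letters. The factors $w^\parallel(m)$ and $w^\perp(m)$ move the pair 12 past $m$ letters and reinsert it as 12 and 21, respectively.

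The Fermi sea is a limit of states with nonnegative amplitudes in the ordered basis, so $g_x,p_x\ge0$. By the Cauchy–Schwarz inequality both are at most $\langle\Pi_m\rangle_F$. The particle number in an interval has a determinantal generating function and is thus a sum of independent Bernoulli variables. By Hoeffding's inequality, the terms in (9) with $|m-\rho x|>x^{2/3}$ contribute less than any power of $1/x$.

**Step 2: the charge factors.** Let $\tau_\lambda$ equal $\lambda$ for $|k|<\pi\rho$ and 1 elsewhere. Wick's theorem expresses each generating function as a minor of a Toeplitz matrix. Putting its rows in increasing order gives

$$\sum_mg_x(m)\lambda^m=\frac{D_x(-z^{-1}\tau_{-\lambda})}{1+\lambda},\qquad\sum_mp_x(m)\lambda^m=\frac{D_x(z^{-2}\tau_\lambda)}{(1-\lambda)^2}.$$

Take $z_{1,2}=e^{\pm i\pi\rho}$. For $\lambda=e^{iQ}$ with $|Q|<\pi$, the first symbol has the form (T1) with $v_0=iQ\rho$ and $\beta_{1,2}=-\frac12\pm\frac Q{2\pi}$. The cases $Q=0$ and $Q=\pi/2$ give

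$$\sum_mg_x(m)=\mathcal O(x^{-1/2}),\qquad\sum_mg_x(m)i^m=e^{i\pi n_fx-i\pi/4}x^{-5/8}\big(A_g+o(1)\big),\tag{10}$$

with $A_g>0$.

At $\lambda=-1$ the second symbol has the two representations $v_0=\pm i\pi\rho$, $(\beta_1,\beta_2)=(-1\pm\frac12,-1\mp\frac12)$. Their common constant is negative because $\mathsf G(-\frac12)<0$. At $\lambda=1$ we use Wick's theorem directly. For some $A_p>0$,

$$
\begin{aligned}
\sum_mp_x(m)&=s_x^2-s_{x-1}s_{x+1}=\frac{\sin^2\pi\rho}{\pi^2x^2}+\mathcal O(x^{-4}),\\
\sum_m(-1)^mp_x(m)&=-A_p\cos(2\pi n_fx)\,x^{-5/2}+o(x^{-5/2}).
\end{aligned}\tag{11}
$$

The oscillating sums are smaller than the total weights by a power of $x$. We therefore need the spin factors with power-law error bounds. We will show that, for some $A_w,A_w'>0$,

$$w(m)=A_w\cos\Big(\frac{\pi m}2+\frac\pi4\Big)m^{-5/8}+\mathcal O(m^{-9/8}),\tag{12}$$

$$w^\parallel(m)=(-1)^mA_w'+\mathcal O(m^{-3/4}),\qquad w^\perp(m)=-(-1)^mA_w'+\mathcal O(m^{-3/4}).\tag{13}$$

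**Step 3: a determinant for $w$.** Let $\chi$ be the indicator function of $|k|<\pi/2$. The spin fermions have correlation matrix $\mathcal Q_{jl}=[z^{j-l}(1-\chi)]$. The second quantization of a one-body map $\mathcal M$ has expectation $\det(1-\mathcal Q+\mathcal M\mathcal Q)$.

For $w(m)$ the map is $e_0\mapsto0$ and $e_j\mapsto e_{j-1}$ for $1\le j\le m$. With $0\le l\le m$, the rows $j<m$ of the determinant are $[z^{j+1-l}f]$ and the last row is $[z^{m-l}\chi]$, where

$$f=1-\chi+\chi/z .$$

The Toeplitz matrix of $f$ is real, and ${\rm Re}f>0$ almost everywhere, so $D_m(f)>0$. Let $\Phi_m$ be the monic polynomial of degree $m$ with $[z^{-j}f\Phi_m]=0$ for $0\le j<m$. Combining columns with its coefficients clears column 0 except for the last entry. Thus

$$w(m)=(-1)^mD_m(f)\,[\chi\Phi_m].\tag{14}$$

By orthogonality, $f\Phi_m=z^mu_++u_-$, where $u_+$ has only nonnegative Fourier modes and $u_-$ only negative ones. Moreover,

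$$u_+(0)=D_{m+1}(f)/D_m(f),\qquad u_-(1)=[\chi\Phi_m].\tag{15}$$

The first identity is Cramer's rule. For the second, $1-f=(1-1/z)\chi$ gives $u_-(\zeta)=[\chi\Phi_m\,(z-1)/(z-\zeta)]$ for $|\zeta|>1$, and we let $\zeta\downarrow1$.

**Step 4: asymptotics of $w$.** The Fourier series of $\log f=-ik\chi$ gives $f(z)=F(z)/F(1/z)$, with

$$\log F(z)=-\frac14\log(1+z^2)-\frac1\pi\sum_{r\ge0}\frac{(-1)^rz^{2r+1}}{(2r+1)^2}.$$

In particular $F(0)=1$ and $F(1)>0$. For $0\le y<1$,

$$F(\pm iy)^2=(1-y^2)^{-1/2}e^{\mp i\pi/4}\big(1+\mathcal O(\sqrt{1-y})\big).\tag{16}$$

Define $C=u_+/F$ and $B(z)=z^{-1}u_-(1/z)F(z)$, both analytic in the unit disk. The decomposition of $f\Phi_m$ can be written in two ways:

$$F\Phi_m=\frac{z^mF^2C}{f}+\frac{B(1/z)}z,\qquad\frac{z^m\Phi_m(1/z)}{F}=C(1/z)+\frac{z^{m+1}fB}{F^2}.$$

Both left sides are analytic in the disk, and the second equals 1 at the origin. Comparing negative modes in the first identity and nonpositive modes in the second expresses $B$ and $C$ as integrals over the circle.

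Now $f=1/z$ on the right semicircle and $f=1$ on the left one. We can deform both semicircles to the vertical diameter, since $u_\pm$ grow at most logarithmically at $\pm i$. This gives the exact equations

$$
\begin{aligned}
B(\eta)&=\int_{-i}^{i}\frac{d\zeta}{2\pi i}\,\frac{\zeta^m(1-\zeta)F(\zeta)^2}{1-\zeta\eta}\,C(\zeta),\\
C(\eta)&=1-\int_{-i}^{i}\frac{d\zeta}{2\pi i}\,\frac{\zeta^{m-1}(1-\zeta)F(\zeta)^{-2}}{1-\zeta\eta}\,B(\zeta).
\end{aligned}\tag{17}
$$

Put $\zeta=\pm ie^{-s/m}$ with $s>0$. By (16), the measures multiplying $C/(1-\zeta\eta)$ and $B/(1-\zeta\eta)$ are, respectively,

$$\frac{(\pm i)^{m-1}}{2\pi m^{1/2}}\,s^{-1/2}e^{-s}ds\qquad\text{and}\qquad\frac{(\pm i)^{m-1}}{\pi m^{3/2}}\,s^{1/2}e^{-s}ds,$$

each times a factor $1+\mathcal O(\sqrt{s/m})$, uniformly in $s$. If $\eta=\mp ie^{-s'/m}$ lies on the opposite half of the diameter, then $(1-\zeta\eta)^{-1}=m/(s+s')+\mathcal O(1)$. If it lies on the same half, this kernel is $\mathcal O(1)$.

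Introduce the square-integrable functions $v(s)=s^{-1/4}e^{-s/2}$ and

$$X_\pm=v(s)\,C(\pm ie^{-s/m}),\qquad Y_\pm=\sqrt{2/m}\,(\mp i)^{m-1}s^{1/4}e^{-s/2}B(\mp ie^{-s/m}).$$

Let $L$ be the operator on $L^2(0,\infty)$ with kernel

$$L(s',s)=\frac1{\sqrt2\,\pi}\Big(\frac{s'}s\Big)^{1/4}\frac{e^{-(s+s')/2}}{s+s'} .$$

This kernel is known from the Whittaker point process [14]. It is bounded even without the exponential, by Hilbert's inequality for homogeneous kernels. Equations (17) become

$$Y_\pm=LX_\pm,\qquad X_\pm=v-L^\dagger Y_\pm,$$

up to operators of norm $\mathcal O(m^{-1/2})$ acting on $(X_\pm,Y_\pm)$. Indeed, the corrections to the measures are absorbed by the boundedness of $\sqrt s\,e^{-s/2}$. The $\mathcal O(1)$ parts of the kernel give Hilbert–Schmidt norm $\mathcal O(1/m)$.

The unperturbed system is the identity plus a skew-adjoint operator, so it has a bounded inverse. Hence

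$$X_\pm=(1+L^\dagger L)^{-1}v+\mathcal O(m^{-1/2})\quad\text{in }L^2 .$$

Setting $\eta=1$ and $\eta=0$ in (17) now gives

$$B(1)=\frac{\langle v,(1+L^\dagger L)^{-1}v\rangle}{\pi\sqrt{2m}}\cos\Big(\frac{\pi m}2-\frac\pi4\Big)+\mathcal O(m^{-1}),\qquad C(0)=1-\frac\gamma m+\mathcal O(m^{-3/2}).$$

The scalar product is strictly positive, and $\gamma$ is a real constant. By (15),

$$D_m(f)=Em^{-\gamma}\big(1+\mathcal O(m^{-1/2})\big),\qquad E>0.$$

Both jumps of $f$ have $\beta=-1/4$, so (T2) fixes $\gamma=1/8$. Inserting $[\chi\Phi_m]=B(1)/F(1)$ in (14) proves (12).

**Step 5: the pair factors.** The one-body map now annihilates $e_0,e_1$ and sends $e_j\mapsto-e_{j-2}$ for $2\le j\le m+1$. The minus sign compensates for carrying one fermion past the others. That fermion is included by adding a matrix element from $e_1$ to its final position $j_*$ and keeping the linear term. Here $j_*=m+1$ for $w^\parallel$ and $j_*=m$ for $w^\perp$.

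With $0\le l\le m+1$, the rows $j<m$ of the determinant are $[z^{j+1-l}\varphi]$, where

$$\varphi=\chi/z-z(1-\chi)=e^{-i\theta(k)}.$$

The function $\theta$ equals $k$ on $[-\frac\pi2,\frac\pi2]$ and $\pi-k$ on $[\frac\pi2,\frac{3\pi}2]$. Row $j_*$ is $[z^{1-l}(1-\chi)]$, and the remaining row $j$ is $[z^{j-l}\chi]$.

Factor $\varphi=\varphi_+\varphi_-$, where $\log\varphi_\pm$ contain the positive and negative modes of $-i\theta$. Then $\arg\varphi_\pm=-\theta/2$, and $|\varphi_\pm|$ are even in $k$. Since $\theta$ is continuous and piecewise linear, the Fourier coefficients of $\varphi_\pm^{-1}$ are summable with weight $|j|^{7/8}$.

Clear the first $m$ entries of columns $0$ and $m+1$ by using columns $1,\dots,m$. This replaces $z^{-l}$ in these two columns by $R_-$ and $z^{-m-1}R_+$, where $R_\pm$ are polynomials in $z^{\pm1}$ with constant term 1. The truncations of $1/\varphi_\pm$ solve the same linear equations up to $\mathcal O(m^{-7/8})$. By (T3),

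$$R_\pm=1/\varphi_\pm+\delta_\pm,\qquad\|\delta_\pm\|_{\ell^1}=\mathcal O(m^{-7/8}).$$

It follows that

$$D_{m+1}(\varphi)/D_m(\varphi)=[\varphi R_-R_+]=1+[\varphi\,\delta_-\delta_+]=1+\mathcal O(m^{-7/4}).$$

These determinants are positive for the same reason as $D_m(f)$. Thus $D_m(\varphi)=E'+\mathcal O(m^{-3/4})$ with $E'>0$.

The full determinant is $(-1)^mD_m(\varphi)$ times a $2\times2$ determinant. Two entries of the latter are Fourier coefficients of order $m$ and are $\mathcal O(m^{-7/8})$. To the same accuracy, the other two give

$$-[\chi/(z\varphi_+)]\,[z(1-\chi)/\varphi_-]\quad\text{for }w^\parallel,\qquad[\chi/\varphi_+]\,[z(1-\chi)/\varphi_-]\quad\text{for }w^\perp.$$

The known phases of $\varphi_\pm$ yield

$$[\chi/(z\varphi_+)]=[\chi/\varphi_+]=\int_{-\pi/2}^{\pi/2}\frac{\cos(k/2)}{|\varphi_+(e^{ik})|}\frac{dk}{2\pi}>0,$$

$$[z(1-\chi)/\varphi_-]=-\int_{-\pi/2}^{\pi/2}\frac{\cos(k/2)}{|\varphi_-(-e^{ik})|}\frac{dk}{2\pi}<0 .$$

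This proves (13).

**Step 6: assembly.** Insert (12) in (9) and replace $m^{-5/8}$ by $(\rho x)^{-5/8}$. By Step 1 and (10), the total error is $\mathcal O(x^{-1/2-5/8-1/3})=o(x^{-5/4})$. The phase $\pi/4$ in (12) cancels the phase $-\pi/4$ in (10), which gives the first line of (8). Likewise, (11) and (13) give the other two lines, with the remainder in (13) contributing $\mathcal O(x^{-11/4})$.

Finally, $G$ is even and summable, so $n(q)$ is continuous. At $q=\pm\pi n_f$, the resonant part of the leading term of $G$ changes $n$ by

$$-A_G\sum_{x\ge1}(1-\cos\delta x)\,x^{-5/4}\sim-A|\delta|^{1/4}.$$

The nonresonant parts are smooth. At any $q$, the remainder in $G$ contributes at most $\sum_xo(x^{-5/4})\min(1,|\delta|x)=o(|\delta|^{1/4})$. ∎

Since the limit state is unique, the theorem also constrains ground states at nonzero coupling. On any fixed range of distances, the correlators of every ground state approach those of the limit state as $\varepsilon\to0$. The momentum distribution, smoothed at any fixed resolution, converges uniformly. The two peaks and the opposite pair signs are therefore present at sufficiently small nonzero $\varepsilon$.

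### D. Density modulated s-wave paired phase (DMSP)

A second line can be solved in the same way. Its spin state is the alternating word known from the $t$–$J_z$ chain [15].

**Theorem 3.** *Let $K=K_0>V_d-V$. The limit state is unique. For some $A_D>0$ it satisfies*

$$
\begin{aligned}
P^\parallel+P^\perp&=\frac{\sin^2(2\pi n_f)}{2\pi^2x^2}+\mathcal O(x^{-4}),\\
P^\parallel-P^\perp&=-\tfrac12A_p\cos(2\pi n_fx)\,x^{-5/2}+o(x^{-5/2}),\\
\langle\delta n_0\,\delta n_x\rangle&=A_D\cos(2\pi n_fx)\,x^{-1/2}+o(x^{-1/2}).
\end{aligned}
$$

*Proof.* Here (4) is the Ising antiferromagnet. Its only shift-invariant minimizer is the equal mixture of the two alternating words. Hence $w^\parallel(m)=\frac14(1+(-1)^m)$ and $w^\perp(m)=\frac14(1-(-1)^m)$, and (11) gives the first two lines.

Let $N$ be the number of particles between rungs 0 and $x$. Alternation gives $\langle\delta n_0\delta n_x\rangle=-\langle n_0(-1)^Nn_x\rangle_F$. Writing $n_y=\frac12(1-(-1)^{n_y})$ turns this into

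$$-\tfrac14(E_{x-1}-2E_x+E_{x+1}),\qquad E_x=D_x(\tau_{-1}).$$

By (T1) with $\beta_1=-\beta_2=\pm\frac12$, the leading term of $E_x$ is a positive multiple of $\cos(\pi\rho x)x^{-1/2}$. The combination above multiplies that term by $\sin^2(\pi\rho/2)$. ∎

At large distances both pair correlators are positive and oscillate about a power-law mean, as observed in the DMSP phase [5]. At $n_f=1/4$ the imbalance has a period of four rungs, which is the pattern measured by the density wave order parameter of Ref. [5]. In this limit the modulation decays slowly and has no true long-range order.

## IV. The extended range density-density interaction

Theorem 1 reduces the phase diagram to that of the XXZ chain with

$$J_\perp=K-K_0,\qquad J_z=V-V_d+K_0.$$

We now use the standard Bethe-ansatz and bosonization results for that chain [16,17], which we do not rederive. It is critical for $-|J_\perp|<J_z\le|J_\perp|$, Néel ordered for $J_z>|J_\perp|$, and ferromagnetic for $J_z<-|J_\perp|$. The boundaries are $K=V_d-V$ and $K=K_c$, where

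$$\boxed{K_c=V-V_d+\frac{4t^2}{U_p}\,\frac{1-\dfrac{\sin4\pi n_f}{4\pi n_f}}{1-\Big(\dfrac{\sin2\pi n_f}{2\pi n_f}\Big)^2}}\tag{18}$$

They divide the couplings into four regions.

| Region | Spin chain | Ladder |
|---|---|---|
| $K>K_c$ and $K>V_d-V$ | critical, $J_\perp>0$ | DBL (contains the line of Theorem 2) |
| $V_d-V<K<K_c$ | Néel | DMSP (contains the line of Theorem 3) |
| $K<K_c$ and $K<V_d-V$ | critical, $J_\perp<0$ | superfluid |
| $K_c<K<V_d-V$ | ferromagnetic | domains occupying a single leg |

Bosonization extends (8) across the first region, although not with the rigor of Theorem 2. Let $\kappa=\pi/[\pi-\arccos(J_z/|J_\perp|)]$. Removing one letter changes $S^z$ by $1/2$, which contributes $1/(4\kappa)$ to the decay exponent of $w$. For $J_\perp>0$, the letter also acquires a minus sign for each unlike letter it passes. This string oscillates with wave number $\pi/2$ and contributes $\kappa/4$. With (10), $G$ oscillates at $\pi n_f$ and decays with exponent

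$$\frac58+\frac14\Big(\kappa+\frac1\kappa\Big).$$

At $J_z=0$ this equals the proven value $5/4$. For $J_\perp<0$ the string is absent. Then $G$ decays with exponent $\frac12+\frac1{4\kappa}<1$, and $n(q)$ diverges at $q=0$, as in a superfluid.

Equation (18) separates the roles of the three interactions. The rung repulsion $U_p$ and the diagonal repulsion $V_d$ lower $K_c$, whereas the repulsion $V$ along the legs raises it. At quarter filling,

$$K_c=V-V_d+\frac{4\pi^2}{\pi^2-4}\frac{t^2}{U_p}\simeq V-V_d+6.73\,\frac{t^2}{U_p}.$$

At a given $U_p$, the onset of the DBL is lowest for $V_d-V=K_0$, where it equals $K_0$. This optimal choice is the line of Theorem 2.

In Ref. [5], $V$ was increased together with $U_p=V$. Equation (18) suggests that the gain seen there comes from the rung term. Those couplings lie outside our regime, so this is an extrapolation.

## V. The rung blockade

For $U_p=\infty$ we have $K_0=0$, and the DBL region is

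$$K>|V-V_d|.\tag{19}$$

In a synthetic ladder the two legs are internal states at the same position. Interactions that do not depend on the internal state then have $V=V_d$, and Theorem 2 applies for every ratio $V/K$ with $K>0$. Thus the DBL signatures persist as $K/t\to0^+$. For comparison, Ref. [5] finds an onset near $K=1.5\,t$ without density-density interactions.

A symmetry indicates that the boundary $K=V-V_d$ also holds beyond weak coupling. Under blockade, (7) is exact, and at $K=V-V_d$ the full Hamiltonian is SU(2) invariant for every $t$. In the sine-Gordon description of the spin sector, the SU(2) line separates the critical flow from the Néel flow [17]. The boundary is therefore not shifted, provided that the system stays uniform and its spin sector stays gapless on that line.

Under this assumption, the couplings $V=t$ and $V_d=2^{-3/2}t$ of Ref. [5] give $K_c\simeq0.646\,t$. The spin gap opens exponentially slowly below $K_c$, so a finite ladder can show split momentum peaks at smaller $K$.

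Finally, $K=0$ with $V>V_d$ is the DW regime of Ref. [5], and at weak $V,V_d$ it falls under Theorem 3. That work distinguished the DW from the DMSP phase by a vanishing mean pair correlator. In the limit state at quarter filling this mean is asymptotically $1/(4\pi^2x^2)$, which is small but nonzero. In our regime the two sets of signatures belong to one phase.

## VI. Discussion

We have turned the numerical observation that interactions favor the DBL into a quantitative statement for the infinite ladder at every filling $n_f<1/2$. The ground states factorize at strong rung repulsion, with the explicit spin Hamiltonian (4). This gives the threshold (18), which vanishes for a blockaded ladder with leg-independent interactions. On the optimal line, the momentum cusps and the d-wave pair correlations follow from the microscopic Hamiltonian, without a parton ansatz or a continuum approximation.

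Theorems 1–3 concern the limit $\varepsilon\to0$ taken after the thermodynamic limit. At fixed small $\varepsilon$ they control any fixed range of distances. They do not give the asymptotic exponents there, which should vary with the couplings. The phase assignments away from the two solved lines rely on the standard theory of the XXZ chain, and the extension of the blockade boundary to finite coupling relies on the assumption stated in Sec. V. The regime $U_p\lesssim t$ is not covered.

For experiments, the results favor a strong rung repulsion and nearly equal $V$ and $V_d$ over a large ring exchange. The cost is a low temperature, since by (4) the leg degrees of freedom have an energy scale proportional to $K-K_0$.

## References

[1] O. I. Motrunich and M. P. A. Fisher, Phys. Rev. B **75**, 235116 (2007).

[2] D. N. Sheng, O. I. Motrunich, S. Trebst, E. Gull, and M. P. A. Fisher, Phys. Rev. B **78**, 054520 (2008).

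[3] R. V. Mishmash *et al.*, Phys. Rev. B **84**, 245127 (2011).

[4] S. Biswas, E. Rico, and T. Grass, *Ring-exchange physics in a chain of three-level ions*, arXiv:2410.06655.

[5] S. Biswas, E. Rico, and T. Grass, *Frustrated Bose ladder with extended range density-density interaction*, arXiv:2504.00705.

[6] M. Ogata and H. Shiba, Phys. Rev. B **41**, 2326 (1990).

[7] K. Penc, K. Hallberg, F. Mila, and H. Shiba, Phys. Rev. B **55**, 15475 (1997).

[8] J. Agerskov, R. Reuvers, and J. P. Solovej, *Ground state energy of dilute Fermi gases in 1D*, arXiv:2509.00536.

[9] P. Hartman and A. Wintner, Amer. J. Math. **76**, 867 (1954).

[10] A. H. MacDonald, S. M. Girvin, and D. Yoshioka, Phys. Rev. B **37**, 9753 (1988).

[11] P. Deift, A. Its, and I. Krasovsky, Ann. of Math. **174**, 1243 (2011). Theorem 1.1 there is due to T. Ehrhardt.

[12] E. Basor, T. Ehrhardt, and J. A. Virtanen, *Asymptotics of block Toeplitz determinants with piecewise continuous symbols*, arXiv:2307.00825.

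[13] G. Baxter, Illinois J. Math. **7**, 97 (1963).

[14] A. Borodin and G. Olshanski, Commun. Math. Phys. **211**, 335 (2000).

[15] C. D. Batista and G. Ortiz, Phys. Rev. Lett. **85**, 4755 (2000).

[16] C. N. Yang and C. P. Yang, Phys. Rev. **150**, 321 and 327 (1966).

[17] T. Giamarchi, *Quantum Physics in One Dimension* (Oxford University Press, 2004).
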